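\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Ass}{\operatorname{Ass}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\injdim}{\operatorname{injdim}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ann}{\operatorname{ann}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{s}[theorem]{}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

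\begin{document}

\title[Graded components of local cohomology via Euler's formula]{Graded components of local cohomology modules via Euler's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R=A[X_1,\ldots,X_m]$ be standard graded over a Noetherian $\QQ$-algebra $A$, and let $M=H^i_I(R)$ with $I$ homogeneous. Euler's formula shows that $M_n$ is a direct summand of $(M_{n-1})^m$ for $n\neq0$, and of $(M_{n+1})^m$ for $n\neq -m$. Puthenpurakal's vanishing, tameness and rigidity theorems follow at once. We also recover his results on Bass numbers, associated primes and injective dimension, and obtain a closed formula for the Bass numbers. With divided powers, the splitting holds over every Noetherian ring.
\end{abstract}

\maketitle

\section{Introduction}

For a finitely generated graded module $E$ over a standard graded Noetherian ring $S$, the components $H^i_{S_+}(E)_n$ are finite over $S_0$ and vanish for large $n$ \cite[15.1.5]{BS}. Their behavior in negative degrees can be erratic \cite{CH}, and for supports other than $S_+$ even these two properties fail. Puthenpurakal \cite{P} discovered that local cohomology of a polynomial ring over a regular ring of equal characteristic zero nevertheless follows a rigid pattern, whatever the homogeneous support.

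The proof in \cite{P} completes the base ring, develops a theory of graded holonomic modules, passes to a field by Koszul homology, and then inducts on the number of variables. Puthenpurakal and Roy \cite{PR} removed regularity and holonomicity from the vanishing, tameness and rigidity theorems. They use Koszul and de Rham homology of generalized Eulerian modules, induction on the number of variables, and a countability argument over an uncountable field. The recent bigraded results of \cite{BPRS} rest on the same methods. Here we give a direct proof which needs none of these tools.

\begin{s}\label{std}
\emph{Standard assumption:} $A$ is a commutative Noetherian ring containing $\QQ$, and $R=A[X_1,\ldots,X_m]$ with $m\geq1$, $\deg A=0$ and $\deg X_i=1$. We fix a graded Lyubeznik functor $\T$ (see \ref{lyu}) and put $M=\T(R)=\bigoplus_{n\in\ZZ}M_n$. The basic example is $M=H^i_I(R)$ for a homogeneous ideal $I$. Regularity of $A$ is assumed only where stated. By the three \emph{ranges} we mean the sets of integers
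\[
n\leq -m,\qquad -m<n<0,\qquad n\geq 0.
\]
The middle range is empty when $m=1$.
\end{s}

The results are as follows. References to \cite{P} use the numbering of its January 2017 arXiv version.

\textbf{I} (\textit{Vanishing, tameness and rigidity}). The main theorem comprises Theorems 1.2, 1.3 and 1.6 of \cite{P}, in their general forms 5.2 and 6.3, over the base rings allowed in \cite{PR}.

\begin{theorem}\label{main}
(with hypotheses as in \ref{std}).
\begin{enumerate}[\rm (a)]
\item If $M_n=0$ for all $|n|\gg0$, then $M=0$.
\item $M_n\neq0$ for some $n\leq-m$ $\iff$ $M_n\neq0$ for infinitely many $n<0$ $\iff$ $M_n\neq0$ for all $n\leq -m$.
\item $M_n\neq0$ for some $n\geq0$ $\iff$ $M_n\neq0$ for infinitely many $n\geq0$ $\iff$ $M_n\neq0$ for all $n\geq0$.
\item Let $m\geq2$. Then $M_n\neq0$ for some $n$ with $-m<n<0$ $\iff$ $M_n\neq0$ for all $n\in\ZZ$.
\end{enumerate}
\end{theorem}

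We deduce it from a stronger statement.

\begin{theorem}\label{split}
(with hypotheses as in \ref{std}). As an $A$-module, $M_n$ is isomorphic to a direct summand of $(M_{n-1})^m$ if $n\neq0$, and to a direct summand of $(M_{n+1})^m$ if $n\neq-m$.
\end{theorem}

The next result contains \cite[1.5]{P}.

\begin{theorem}\label{type2}
(with hypotheses as in \ref{std}). Let $M=H^i_I(R)$. If $M_0\neq0$ and $M_{-1}=0$, then $I\subseteq QR$ for some prime ideal $Q$ of $A$.
\end{theorem}

\textbf{II} (\textit{Bass numbers and their growth}). For a prime $P$ of $A$ with residue field $k(P)$, write $\mu_j(P,E)=\dim_{k(P)}\Ext^j_{A_P}(k(P),E_P)$.

\begin{theorem}\label{bass}
(with hypotheses as in \ref{std}). Let $A$ be regular. Fix $P$ and $j$, and put $b_n=\mu_j(P,M_n)$. Either every $b_n$ is infinite, or every $b_n$ is finite and
\begin{equation}\label{formula}
b_n=\begin{cases}
b_0\binom{n+m-1}{m-1}& \text{if } n\geq0,\\
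0& \text{if } -m<n<0,\\
b_{-m}\binom{-n-1}{m-1}& \text{if } n\leq-m.
\end{cases}
\end{equation}
If $m=1$, the second alternative holds.
\end{theorem}

In the finite case the vanishing pattern is therefore decided by $b_0$ and $b_{-m}$, and each tail is a polynomial in $n$ which is zero or has degree $m-1$. This gives \cite[1.8, 1.9, 1.11, 1.12]{P}. It also shows that the $b_n$ can all be finite and nonzero only when $m=1$. For $A$ a field, a closely related fact is \cite[Theorem 1.3]{P24}.

\textbf{III} (\textit{Infinite generation}). This is \cite[1.7]{P}.

\begin{theorem}\label{infgen}
(with hypotheses as in \ref{std}). Let $A$ be a regular domain and $M=H^i_I(R)$ with $I\cap A\neq0$. Then no nonzero component of $M$ is a finitely generated $A$-module.
\end{theorem}

\textbf{IV} (\textit{Associated primes, supports and injective dimension}). Write $\dim E$ for $\dim\Supp_AE$. The following contains \cite[1.13, 1.14]{P}.

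\begin{theorem}\label{ass}
(with hypotheses as in \ref{std}).
\begin{enumerate}[\rm (1)]
\item $\Ass_AM_n$, $\dim M_n$ and $\injdim_AM_n$ are constant on each range. If $-m<n<0$, then for every $c\in\ZZ$,
\[
\Ass_AM_n\subseteq\Ass_AM_c,\quad \dim M_n\leq\dim M_c,\quad \injdim_AM_n\leq\injdim_AM_c.
\]
\item If $A$ is regular, then $\injdim_AM_n\leq\dim M_n$ for all $n$.
\item If $A$ is regular, and is local or finitely generated over a field, then $\bigcup_n\Ass_AM_n$ is finite.
\end{enumerate}
\end{theorem}

\textbf{V} (\textit{Arbitrary base rings}). The characteristic plays no essential role in the main theorem.

\begin{theorem}\label{any}
Theorems \ref{main}, \ref{split} and \ref{ass}(1) hold for every commutative Noetherian ring $A$.
\end{theorem}

For regular rings of prime characteristic, Theorem \ref{main} was proved in \cite{P23} using $F$-modules, and the possibility of a characteristic-free proof is raised there. We know no reference for general $A$.

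\medskip
\emph{Techniques.} The partial derivatives $\partial_i$ act on the \v Cech complex, and hence on $M$. On $M_n$ they satisfy
\begin{equation}\label{euler}
\sum_{i=1}^m X_i\partial_i=n,\qquad \sum_{i=1}^m\partial_iX_i=n+m.
\end{equation}
The first sum factors through $(M_{n-1})^m$ and the second through $(M_{n+1})^m$. This is Theorem \ref{split}, and it says that a nonzero component forces a neighboring component to be nonzero. Taking traces in \eqref{euler} gives \eqref{formula}. The proof of Theorem \ref{main} occupies \ref{lyu}--\ref{der} and Sections \ref{sec-euler} and \ref{sec-main}, and uses only the \v Cech description of local cohomology.

The ingredients are known. Ma and Zhang \cite{MZ} proved the Eulerian property of local cohomology over a field, and our Proposition \ref{eul} is their argument. For $m=1$ the identities \eqref{euler} underlie the base case of the earlier inductions; see \cite[Section 3]{PR}. They are also familiar from the proof of Kashiwara's equivalence, and from translation between rings of twisted differential operators (compare \cite{MV}). The trace computation adapts the classical proof that a Weyl algebra in characteristic zero has no nonzero finite-dimensional module. What we add is the use of \eqref{euler} in all variables at once, as a splitting.

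The statements about regular rings depend on Lyubeznik's ungraded theorems, recalled in \ref{cited}, and we apply these much as \cite{P} does. No result of \cite{P} is assumed. Its auxiliary holonomicity theorems \cite[1.18, 1.20]{P} are not needed and are not reproved.

\section{Preliminaries}

In \ref{lyu}--\ref{der} the ring $A$ may be any Noetherian ring.

\begin{s}\label{lyu}
\textbf{Graded Lyubeznik functors.} Let $Y'\subseteq Y''$ be closed subsets of $\Spec R$ defined by homogeneous ideals, and let $Y=Y''\setminus Y'$. For each graded $R$-module $N$ there is an exact sequence
\begin{equation}\label{les}
\cdots\to H^i_{Y'}(N)\to H^i_{Y''}(N)\to H^i_Y(N)\to H^{i+1}_{Y'}(N)\to\cdots.
\end{equation}
A \emph{graded Lyubeznik functor} is a finite composite of functors, each of which is a term of such a sequence, or the kernel, image or cokernel of one of its arrows. Allowing arbitrary closed sets and ungraded modules gives the Lyubeznik functors of \cite{L}.
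\end{s}

\begin{s}\label{cech}
\textbf{\v Cech complexes.} Choose homogeneous $f_1,\ldots,f_s$ and $r\leq s$ such that $Y''=V(f_1,\ldots,f_r)$ and $Y'=V(f_1,\ldots,f_s)$. Projection gives an exact sequence of complexes
\begin{equation}\label{ses}
0\to C(N)\to \check C(f_1,\ldots,f_s;N)\to\check C(f_1,\ldots,f_r;N)\to0,
\end{equation}
where $C(N)$ consists of the summands in which some $f_l$ with $l>r$ is inverted. The projection represents the natural map $\mathbf{R}\Gamma_{Y'}(N)\to\mathbf{R}\Gamma_{Y''}(N)$. So the cohomology sequence of \eqref{ses} is \eqref{les}, with $H^i_Y(N)=H^{i+1}(C(N))$.

Every term in \eqref{ses} is a finite sum of modules $N_f$ with $f$ homogeneous, and every map is a matrix of signed localization maps. In particular, if $B$ is a flat Noetherian $A$-algebra, then $\T(R)\otimes_AB=\T'(B[X_1,\ldots,X_m])$, where $\T'$ is the graded Lyubeznik functor defined by the images of the same polynomials.
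\end{s}

\begin{s}\label{der}
\textbf{Derivations.} Let $\delta$ be a homogeneous derivation of $R$. An \emph{action} of $\delta$ on a graded module $N$ is an additive map $\delta\colon N\to N$ of the same degree, with $\delta(gz)=\delta(g)z+g\delta(z)$ for $g\in R$ and $z\in N$. It extends uniquely to $N_f$, by
\begin{equation}\label{quot}
\delta(z/f^k)=\delta(z)/f^k-k\,\delta(f)z/f^{k+1}.
\end{equation}
These extensions commute with localization maps. Hence $\delta$ acts on \eqref{ses}, on \eqref{les}, and by iteration on $\T(N)$. If two commuting derivations have commuting actions on $N$, the same is true on $N_f$, since the commutator is $R$-linear and kills the image of $N$. It is then true on $\T(N)$ as well.
\end{s}

\begin{s}\label{cited}
\textbf{Lyubeznik's theorems.} Let $K$ be a field of characteristic zero. The following results are used only in Sections \ref{sec-bass}--\ref{sec-ass}.
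\begin{enumerate}[(L1)]
\item Let $B=K[[Y_1,\ldots,Y_d]]$. Suppose $E$ is a module over the ring of differential operators $B\langle\partial/\partial Y_1,\ldots,\partial/\partial Y_d\rangle$, supported at most at the maximal ideal of $B$. Then as a $B$-module $E$ is a direct sum of copies of the injective hull $E_B(K)$ \cite[2.4(a)]{L}.
\item Let $S$ be a regular $K$-algebra and $\mathcal G$ a Lyubeznik functor. The Bass numbers of the $S$-module $\mathcal G(S)$ are finite, and each maximal ideal of $S$ contains only finitely many of its associated primes \cite[3.4]{L}. If $S$ is finitely generated over $K$, then $\Ass_S\mathcal G(S)$ is finite \cite[3.7]{L}.
\end{enumerate}
\end{s}

\section{Eulerian modules}\label{sec-euler}

From here through Section \ref{sec-ass} we assume \ref{std}. Put $\partial_i=\partial/\partial X_i$ and $\E=\sum_iX_i\partial_i$.

\begin{definition}[\cite{MZ}]
An \emph{Eulerian module} is a graded $R$-module $N$ with commuting actions of $\partial_1,\ldots,\partial_m$ such that $\E z=nz$ for all $n\in\ZZ$ and $z\in N_n$.
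\end{definition}

The $\partial_i$ act $A$-linearly, because they kill $A$.

\begin{proposition}\label{eul}
If $N$ is Eulerian, so is $\T(N)$. In particular $M$ is Eulerian.
\end{proposition}

\begin{proof}
The $\partial_i$ act on $\T(N)$ by \ref{der}. For $z\in N_n$ and $f\in R_e$, formula \eqref{quot} gives $\E(z/f^k)=(n-ke)\,z/f^k$, so $N_f$ is Eulerian. The condition passes to direct sums and to graded subquotients compatible with the $\partial_i$, hence to $\T(N)$ by \ref{cech}. Finally, $R$ is Eulerian by Euler's formula.
\end{proof}

\begin{lemma}\label{key}
Let $N$ be Eulerian.
\begin{enumerate}[\rm (1)]
\item For $n\neq0$, the $A$-linear map $(N_{n-1})^m\to N_n$, $(z_i)\mapsto\sum_iX_iz_i$, is split surjective.
\item For $n\neq-m$, the $A$-linear map $N_n\to(N_{n+1})^m$, $z\mapsto(X_iz)_i$, is split injective.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\partial_iX_i=X_i\partial_i+1$, both identities \eqref{euler} hold on $N_n$. So $z\mapsto\frac1n(\partial_iz)_i$ is a right inverse in (1), and $(z_i)\mapsto\frac1{n+m}\sum_i\partial_iz_i$ is a left inverse in (2).
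\end{proof}

Theorem \ref{split} is the case $N=M$.

\section{Vanishing, tameness and rigidity}\label{sec-main}

For $A$-modules $E$ and $F$, write $E\preceq F$ if $E$ is isomorphic to a direct summand of $F^k$ for some finite $k$. This relation is transitive.

\begin{corollary}\label{order}
If $n$ and $c$ lie in the same range, or if $-m<n<0$ and $c$ is arbitrary, then $M_n\preceq M_c$.
\end{corollary}

\begin{proof}
By Theorem \ref{split} we have $M_n\preceq M_{n-1}\preceq\cdots\preceq M_c$ for $c<n$, unless $c<0\leq n$. Likewise $M_n\preceq M_{n+1}\preceq\cdots\preceq M_c$ for $c>n$, unless $n\leq-m<c$. The hypothesis excludes both exceptions.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose $M_n\neq0$. By Corollary \ref{order}, $M_c\neq0$ for every $c$ in the range of $n$, and for every $c\in\ZZ$ if $-m<n<0$. This gives (b), (c) and (d). In each case infinitely many components are nonzero, which gives (a).
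\end{proof}

\begin{remark}
The argument also covers the \emph{generalized Eulerian} modules of \cite{P,PR}, for which $\E-n$ is only locally nilpotent on $N_n$. Indeed $\E$ is then an automorphism of $N_n$ for $n\neq0$, and $\E+m$ is one for $n\neq-m$. Their inverses replace $\frac1n$ and $\frac1{n+m}$ in Lemma \ref{key}. Thus \cite[5.1, 6.1, 6.2]{P} follow too, with no finiteness hypothesis on the module.
\end{remark}

\section{Examples and proof of Theorem \ref{type2}}

Theorem \ref{main} leaves four possible patterns for a nonzero $M$. All of them occur; compare \cite[Section 7]{P}.

\begin{example}
Let $m\geq2$ and $A=\QQ[[Y_1,\ldots,Y_m]]$, with maximal ideal $\n$. The module $H^m_{R_+}(R)$ is nonzero exactly in degrees $n\leq-m$. The module $H^m_{\n R}(R)=H^m_\n(A)\otimes_AR$ is nonzero exactly in degrees $n\geq0$, and $H^1_{(X_1)}(R)$ is nonzero in every degree. Since $H^i_{\n R+R_+}(R)=0$ for $i<2m$, the Mayer--Vietoris sequence gives
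\[
H^m_{\n R\cap R_+}(R)\cong H^m_{\n R}(R)\oplus H^m_{R_+}(R).
\]
This module vanishes exactly in the middle range.
\end{example}

The next lemma will be used again for Bass numbers.

\begin{lemma}\label{free}
Let $N$ be Eulerian, and let $U=\{u\in N_0\mid\partial_iu=0\text{ for all }i\}$. Then the multiplication map $R\otimes_AU\to N$ is injective.
\end{lemma}

\begin{proof}
The map is graded. Suppose $\sum_{|\alpha|=k}X^\alpha u_\alpha=0$ with $u_\alpha\in U$. Applying $\partial^\beta$ with $|\beta|=k$ gives $\beta!\,u_\beta=0$, so $u_\beta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{type2}]
Take $0\neq u\in M_0$. As $M_{-1}=0$, all $\partial_iu$ vanish, so $\ann_Ru=(\ann_Au)R$ by Lemma \ref{free}. Let $Q$ be a prime of $A$ containing $\ann_Au$. A power of $I$ kills $u$, and so lies in the prime ideal $QR$. Hence $I\subseteq QR$.
\end{proof}

\section{Bass numbers}\label{sec-bass}

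We treat Eulerian modules over a field first.

\begin{lemma}\label{field}
Let $K$ be a field of characteristic zero, and let $V$ be an Eulerian module over $T=K[X_1,\ldots,X_m]$. Put $b_n=\dim_KV_n$.
\begin{enumerate}[\rm (1)]
\item If every $b_n$ is finite, then \eqref{formula} holds.
\item Suppose $\rank_TV$ and $\dim_K(0:_VT_+)$ are finite. If some $b_c$ is finite, or if $m=1$, then every $b_n$ is finite.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The trace of $X_i\partial_i$ on $V_{n+1}$ equals the trace of $\partial_iX_i$ on $V_n$. Summing over $i$ and using \eqref{euler}, we get
\[
(n+1)\,b_{n+1}=(n+m)\,b_n\qquad\text{for all }n\in\ZZ.
\]
Taking $n=-1,-2,\ldots,-m+1$ in turn shows that $b_n=0$ in the middle range. Solving upward from $b_0$ and downward from $b_{-m}$ gives the other two lines of \eqref{formula}.

(2) The kernel of $V_n\to(V_{n+1})^m$, $v\mapsto(X_iv)_i$, lies in $(0:_VT_+)$. So finiteness of $b_{n+1}$ implies finiteness of $b_n$. The kernel of $V_n\to(V_{n-1})^m$, $v\mapsto(\partial_iv)_i$, is zero for $n\neq0$ by \eqref{euler}. For $n=0$ it has dimension at most $\rank_TV$, by Lemma \ref{free}. So finiteness of $b_{n-1}$ implies finiteness of $b_n$. Thus if one $b_c$ is finite, all are.

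If $m=1$, then $X_1\colon V_n\to V_{n+1}$ is injective for all $n\geq0$ by Lemma \ref{key}(2). Hence $T\otimes_KV_0$ embeds in $V$, and $b_0\leq\rank_TV$ is finite.
\end{proof}

\begin{s}\label{setup}
Let $A$ be regular, $P$ a prime of $A$, and $j\geq0$. By Cohen's theorem, $B=\widehat{A_P}=K[[Y_1,\ldots,Y_d]]$ with $K\cong k(P)$. Put
\[
\n=PB,\qquad S=B[X_1,\ldots,X_m],\qquad L=H^j_{PR}(M)\otimes_AB.
\]
By \ref{cech}, $L$ is the value at $S$ of a graded Lyubeznik functor. Its components are $L_n=H^j_P(M_n)_P$, because a $P$-torsion $A_P$-module is unchanged by tensoring with $B$.
\end{s}

\begin{lemma}\label{inj}
(with hypotheses as in \ref{setup}). The $A_P$-module $H^j_P(M_n)_P$ is injective, and $\mu_j(P,M_n)=\dim_K(0:_{L_n}\n)$.
\end{lemma}

\begin{proof}
The commuting derivations $\partial/\partial Y_l$ of $S$ have degree zero, so they act on $L_n$ by \ref{der}. By (L1), $L_n$ is a direct sum of copies of $E_B(K)=E_{A_P}(k(P))$, and is therefore injective over $A_P$. This holds for every $j$. Consequently, as in \cite[1.4]{L}, the spectral sequence
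\[
\Ext^p_{A_P}\bigl(k(P),H^q_P(M_n)_P\bigr)\Longrightarrow\Ext^{p+q}_{A_P}\bigl(k(P),(M_n)_P\bigr)
\]
is concentrated in $p=0$. This gives the formula.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bass}]
By Proposition \ref{eul}, $L$ is Eulerian over $S$. The $X_i$ and $\partial_i$ are $B$-linear, so $V=(0:_L\n)$ is an Eulerian module over $T=S/\n S=K[X_1,\ldots,X_m]$. By Lemma \ref{inj}, $\dim_KV_n=b_n$. Since $V=\Hom_S(S/\n S,L)$, we have
\[
\rank_TV=\mu_0(\n S,L),\qquad \dim_K(0:_VT_+)=\mu_0(\n S+S_+,L),
\]
where these Bass numbers are taken over the regular ring $S$. Both are finite by (L2). Now apply Lemma \ref{field}.
\end{proof}

\section{Infinite generation}

\begin{proof}[Proof of Theorem \ref{infgen}]
Suppose $M_c$ is nonzero and finitely generated, and take $0\neq a\in I\cap A$. Then $a^kM_c=0$ for some $k$. Let $P$ be minimal in the support of $M_c$. The nonzero module $(M_c)_P=H^0_P(M_c)_P$ is injective over the domain $A_P$ by Lemma \ref{inj}, hence divisible. So $(M_c)_P=a^k(M_c)_P=0$, a contradiction.
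\end{proof}

\section{Associated primes, supports and injective dimension}\label{sec-ass}

\begin{proof}[Proof of Theorem \ref{ass}]
(1) If $E\preceq F$, then $\Ass E\subseteq\Ass F$, $\Supp E\subseteq\Supp F$ and $\injdim E\leq\injdim F$. Apply Corollary \ref{order}.

(2) For $j>\dim M_n$ and any prime $P$, Grothendieck's vanishing theorem \cite[6.1.2]{BS} gives $H^j_P(M_n)=0$. Hence $\mu_j(P,M_n)=0$ by Lemma \ref{inj}, and the minimal injective resolution of $M_n$ has no term beyond degree $\dim M_n$.

(3) The set $\Ass_RM$ is finite by (L2). In the case where $(A,\m)$ is local, note that the associated primes of $M$ are homogeneous, so they all lie in $\m R+R_+$. Now let $P=\ann_Az$ be prime, with $z\in M_n$. The minimal primes $Q_1,\ldots,Q_k$ of $\ann_Rz$ belong to $\Ass_RM$, and $\bigcap_l(Q_l\cap A)=P$. Thus $P=Q_l\cap A$ for some $l$, which leaves finitely many possibilities for $P$.
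\end{proof}

\section{Arbitrary base rings}

Without $\QQ$ we cannot divide by $n$ or $n+m$. We use all the divided derivatives instead. Identity \eqref{higher} below is the generating function form of the higher Euler formulas of \cite{MZ}.

\begin{proof}[Proof of Theorem \ref{any}]
Theorems \ref{main} and \ref{ass}(1) were deduced from Theorem \ref{split} alone, so it suffices to prove Lemma \ref{key} for $N=M$.

\emph{Step 1: the operators.} Let $Z=(Z_1,\ldots,Z_m)$ and $t$ be new variables. Consider graded $R$-modules $N$ with $A$-linear operators $\partial^{[\alpha]}$ of degree $-|\alpha|$, for $\alpha\in\mathbb N^m$, subject to two conditions. First, the map $\tau(z)=\sum_\alpha\partial^{[\alpha]}(z)Z^\alpha\in N[[Z]]$ satisfies $\tau(gz)=g(X+Z)\tau(z)$ for $g\in R$. Second,
\begin{equation}\label{higher}
\sum_\alpha t^{|\alpha|}X^\alpha\partial^{[\alpha]}=(1+t)^n\qquad\text{on }N_n.
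\end{equation}
The module $R$ qualifies, with $\tau(g)=g(X+Z)$.

If $N$ qualifies and $f\in R_e$, then $f(X+Z)$ is a unit of $R_f[[Z]]$. So $\tau$ extends uniquely to $N_f$, by $\tau(z/f^k)=f(X+Z)^{-k}\tau(z)$. The left side of \eqref{higher} is $\tau$ evaluated at $Z=tX$, and $f(X+tX)=(1+t)^ef$. Hence $N_f$ qualifies. The operators commute with localization maps, and both conditions pass to subquotients compatible with the operators. By \ref{cech}, $M$ qualifies.

\emph{Step 2: the second identity.} The coefficient of $Z^\alpha$ in $\tau(X^\alpha z)$ shows that $\partial^{[\alpha]}X^\alpha=\sum_{\beta\leq\alpha}\binom\alpha\beta X^\beta\partial^{[\beta]}$. Also $\sum_{\alpha\geq\beta}\binom\alpha\beta t^{|\alpha|}=t^{|\beta|}(1-t)^{-|\beta|-m}$. Using \eqref{higher} with $t/(1-t)$ in place of $t$, we obtain
\begin{equation}\label{higher2}
\sum_\alpha t^{|\alpha|}\partial^{[\alpha]}X^\alpha=(1-t)^{-m}\Bigl(1+\frac t{1-t}\Bigr)^n=(1-t)^{-n-m}\qquad\text{on }M_n.
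\end{equation}

\emph{Step 3: the splitting.} For an integer $e\neq0$, the coefficients of the positive powers of $t$ in $(1\pm t)^e$ generate the unit ideal of $\ZZ$. Otherwise $(1\pm t)^{|e|}\equiv1$ modulo some prime, although this polynomial has leading coefficient $\pm1$.

For $\alpha\neq0$ the monomial $X^\alpha$ is divisible by some $X_i$. So the endomorphism $X^\alpha\partial^{[\alpha]}$ of $M_n$ factors through the map in Lemma \ref{key}(1). If $n\neq0$, then by \eqref{higher} the identity of $M_n$ is a finite integer combination of these endomorphisms, and that map splits. In the same way, $\partial^{[\alpha]}X^\alpha$ factors through the map in Lemma \ref{key}(2) for $\alpha\neq0$, and \eqref{higher2} splits this map when $n\neq-m$.
\end{proof}

\end{document}
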